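# Uniqueness and stability of the short-period orbits generated by the Lagrangian solutions of the restricted three-body problem with oblate primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the short-period family of $L_4$ in the planar circular restricted three-body problem with two oblate primaries. For all sufficiently small values of the mass ratio and the oblateness factors, we prove that the whole family is a single analytic arc parametrized by the energy. Every orbit on it is non-symmetric and elliptic. Outside a discrete set of energies, it is also orbitally stable in the sense of Lyapunov. The main step is a strict convexity property of the averaged potential of the 1:1 resonance. It holds for eccentricities up to $140/149$ and arbitrarily close to collision.

**Keywords:** Restricted three-body problem · Periodic orbit · Oblateness · Libration points · Orbital stability

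## 1 Introduction

The restricted three-body problem is the basic model for the motion of Trojan asteroids and of spacecraft near the triangular libration points. For a small mass ratio $\mu$, each of these points generates a family of periodic orbits whose period is close to that of the primaries. Lyapunov's theorem describes this short-period family only near the libration point.

The large orbits have been studied numerically. Ref. [2] computed them for the Sun–Jupiter system, and Ref. [3] found that the families of $L_4$ and $L_5$ merge with that of $L_3$. Ref. [4] continued the orbits in $\mu$ and in the energy $h$ and mapped their stability. Mittal, Suraj and Aggarwal [1] took both primaries to be oblate. For $\mu=0.001$ and $h\le0.4$, they observed that the orbits are non-symmetric and that the family continues after an orbit touches $L_4$. Numerical averaging [5, 6] gives the picture for small $\mu$, and Ref. [6] locates the merger at eccentricity $e\approx0.917$.

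The rigorous results are of a different kind. Degree theory gives global branches [8, 9], but it does not exclude folds or decide stability. Ref. [7] justifies averaging over finite times. Marchal's analysis of the averaged problem, reviewed in [10], concerns the vertical family.

We prove uniqueness and stability along the entire planar family. To our knowledge these statements are new even for spherical primaries. The new ingredient is Proposition 1. The reduction to an averaged potential goes back to Poincaré, and we use it in the variational form of Moser and Weinstein [11].

Section 2 describes the model. Section 3 proves the convexity of the averaged potential, and Section 4 carries out the reduction. Section 5 contains the main theorem and the conclusions. Two sign estimates are proved in the Appendix.

## 2 The mathematical model and the generating orbits

In the rotating complex plane, put the primary of mass $1-\mu$ and oblateness $\sigma_2$ at $w=0$. Put the primary of mass $\mu$ and oblateness $\sigma_1$ at $w=1$. With $n=1+\frac34(\sigma_1+\sigma_2)$ and $p=\dot w+inw$, the equations of [1] have the Hamiltonian

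$$
\mathcal H=\frac{|p|^2}{2}-n\,\mathrm{Im}(\bar wp)+n^2\mu\,\mathrm{Re}\,w-(1-\mu)\Big(\frac1{|w|}+\frac{\sigma_2}{2|w|^3}\Big)-\mu\Big(\frac1{|w-1|}+\frac{\sigma_1}{2|w-1|^3}\Big).\tag{1}
$$

We write $\varepsilon=(\mu,\sigma_1,\sigma_2)$. Up to a constant, the effective potential is $W=(1-\mu)W_2(|w|)+\mu W_1(|w-1|)$, where $W_i(\rho)=n^2\rho^2/2+1/\rho+\sigma_i/(2\rho^3)$. Each $W_i$ is strictly convex, with its minimum near $\rho=1$. Hence $L_4$ and $L_5$ are the absolute minima of $W$, and they are nondegenerate. As in [1], the energy is $h=\mathcal H-\mathcal H(L_4)$. No equilibrium has $h>0$.

An orbit is called *symmetric* if it is invariant under reflection in the line of the primaries combined with time reversal.

For $\varepsilon=0$, the direct Kepler ellipses of semi-major axis 1 give the *generating orbits*

$$
w=re^{i(\theta+\varphi)},\qquad r=1-e\cos E,\qquad \varphi=e\sin E+2\arctan\frac{\lambda\sin E}{1-\lambda\cos E}.\tag{2}
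$$

Here $E$ is the eccentric anomaly, $\theta$ is the resonant angle, $\beta=\sqrt{1-e^2}$ and $\lambda=e/(1+\beta)=(1-\beta)/e$. The energy is $h=1-\beta$.

We have $d\varphi/dE=\beta/r-r$. For $0<E<\pi$, the angle $\varphi$ is positive, increases with $e$, and has a single maximum, at $r=\sqrt\beta$. A collision occurs exactly when $\theta=\pm\theta_c$, where $\theta_c=e+\arcsin e$. We consider $\theta_c<\theta<2\pi-\theta_c$; the remaining orbits are quasi-satellites.

Throughout, $e\le e_1=140/149$. Thus $\beta\ge51/149$, $\lambda\le0.7$ and $h\le h_1=98/149$. Evaluation at $e_1$ gives $\theta_c\le2.1611$ and $\varphi\le2.3187$, so

$$
\cos\theta_c\ge-0.557,\qquad -\cot\theta_c\le0.67,\qquad \cos\varphi\ge-0.681.\tag{3}
$$

For $\varphi\ge\pi/2$ we also have $\sin\varphi\ge0.733$ and $|\cot\varphi|\le0.93$.

Let $\langle\cdot\rangle$ denote the time average and put $x=\cos\theta$. The averaged potential is

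$$
F=\big\langle|w-1|^{-1}-\mathrm{Re}\,w\big\rangle=G(e,x)-K(e)\,x,\qquad K=J_1'(e)+\beta J_1(e)/e.
$$

The formula for $K$ follows from the Bessel expansions of $\cos E$ and $\sin E$. With $\ell=|\log r|$ and $A=\cosh\ell$,

$$
G=\frac1\pi\int_0^\pi r^{1/2}k\,dE,\qquad k=\frac12\Big(\frac1{\Delta_1}+\frac1{\Delta_2}\Big),\qquad \Delta_{1,2}^2=2A-2\cos(\theta\mp\varphi).\tag{4}
$$

## 3 Convexity of the averaged potential

**Proposition 1.** *For $0\le e\le e_1$ and $-1\le x<\cos\theta_c$, we have $F_{xx}>0$.*

For $e=0$ this is clear, since $G=(2-2x)^{-1/2}$. Let $e>0$ and $\theta_c<\theta\le\pi$. The integrand $k_{xx}$ can change sign. We shall subtract an exact derivative along the orbit that makes it nonnegative.

### 3.1 The two arcs

Split the integral (4) into an *outer arc*, $r=1+d$, and an *inner arc*, $r=1-d$, where $d=e\sin s$ and $0\le s\le\pi/2$. Put

$$
\tau=\tanh\ell,\qquad g=\frac{d}{r\tau}=\frac{1+r^2}{r(1+r)},\qquad m=\frac{d\varphi}{d\ell}.
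$$

On the outer arc, $m=(\beta-r^2)/(e\cos s)<0$. On the inner arc, $m=(r^2-\beta)/(e\cos s)$ and $g=1+d/(r(1+r))\ge1+\tau/2$.

Let $\ell_0=-\frac12\log\beta$. The inner arc has a *rising part* $\ell\le\ell_0$, where $m\ge0$, and a *falling part*, where $m\le0$ and $\tau\ge\lambda^2$.

Given a function $\Omega(\ell,\varphi)>0$ and a constant $\kappa>0$, set

$$
X=-\tau\,\partial_\ell\log\Omega,\qquad Y=\tau\,\partial_\varphi\log\Omega,\qquad f=\kappa r^{1/2}\Omega\sin s\cos s.
$$

Since $d\ell/ds=e\cos s/r$, any function $Q$ satisfies $r^{1/2}\Omega Q=df/ds+r^{1/2}\Omega B$, where

$$
B=\sin^2 s\,(Q+\kappa)+\cos^2 s\Big[Q-\kappa+\kappa\frac{1-r}{2r}+\kappa g(X-mY)\Big].\tag{5}
$$

We have $f(0)=0$ and $f\ge0$. Therefore **$B\ge0$ on $[0,s_1]$ implies $\int_0^{s_1}r^{1/2}\Omega Q\,ds\ge0$.**

**Lemma 2.** *On the inner arc the following hold.*

*(a) On the rising part, $m\le gm\le\lambda(1-\ell/\ell_0)$. Hence $\varphi-\theta_c\le\lambda\ell$ everywhere, and $\varphi-\theta_c\le\lambda\ell/2$ on the falling part.*

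*(b) If $\varphi\ge\theta_c$, then $\beta\le(1+4r+r^2)/6$. If the point is also on the falling part, then $|m|\le0.55$.*

*Proof.* (a) Here $r\ge\sqrt\beta\ge0.585$. Put $a=rd/(1+r)$, so that $1-a=(1+r^2)/(1+r)$. We have $a(2-a)\ge0.66\,d$, while

$$
d/e^2\le[(1+\sqrt\beta)(1+\beta)]^{-1}<0.48.
$$

Hence $(1-a)^2\le1-d^2/e^2=\cos^2s$, and so $gm\le(r-\beta/r)/e$. The last function is convex in $\ell$ on $[0,\ell_0]$, with end values $\lambda$ and $0$. Integration gives the bounds on $\varphi$.

(b) We have

$$
\varphi-\theta_c=\int_r^1(\rho-\beta/\rho)\,\big(e^2-(1-\rho)^2\big)^{-1/2}d\rho.
$$

The second factor decreases, and the first changes from negative to positive at $\sqrt\beta$. So $\varphi\ge\theta_c$ forces $\int_r^1(\rho-\beta/\rho)\,d\rho\ge0$. That is,

$$
\beta\le r\sinh\ell/\ell\le r(2+\cosh\ell)/3=(1+4r+r^2)/6.
$$

In particular $r>0.24$. On the falling part, $m^2=(\beta-r^2)^2/(2r-r^2-\beta^2)$ increases with $\beta$. Therefore

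$$
m^2\le\frac{(1-r)(1+5r)^2}{r^3+9r^2+63r-1}\le0.3.
$$

The last inequality is equivalent to $r(25.3r^2-12.3r+1.5)+8.4r-1.3\ge0$. It holds because the quadratic has negative discriminant and $r>0.24$. ∎

At points of the falling part with $\varphi>\theta$, the lemma gives

$$
m\sin(\theta-\varphi)\le0.275\,\lambda\sinh\ell.\tag{6}
$$

### 3.2 The case $\theta<\pi/2$

Here $\theta_c<\pi/2$, so $e<0.74$, $\beta>0.672$ and $\lambda<0.443$. Put $\psi=\theta-\varphi$ and note that $|\psi|<\pi/2$. From $\sin^2\theta\,k_{xx}=k_{\theta\theta}-\cot\theta\,k_\theta$ we get

$$
2\sin^2\theta\,k_{xx}=\frac{Q}{\Delta_1^3}+\frac1{\Delta_2^3}\Big(\frac{3\sin^2(\theta+\varphi)}{\Delta_2^2}+\frac{\sin\varphi}{\sin\theta}\Big),\qquad
Q=\frac{3\sin^2\psi}{\Delta_1^2}-\cos\psi+\cot\theta\sin\psi.
$$

The term in $\Delta_2$ is positive. It suffices to prove $B\ge0$ on both arcs for $\Omega=\Delta_1^{-3}$ and $\kappa=1$. With $\nu=6/(1+r)$,

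$$
g(X-mY)=\nu\sinh\ell\,(\sinh\ell-m\sin\psi)/\Delta_1^2.
$$

Define $\gamma$ by $\Delta_1\cos\gamma=2\cosh\frac\ell2\sin\frac\psi2$ and $\Delta_1\sin\gamma=2\sinh\frac\ell2\cos\frac\psi2$. Then

$$
\frac{\sin^2\psi}{\Delta_1^2}=\cos^2\gamma-\sin^2\frac\psi2,\qquad
\frac{\sinh^2\ell}{\Delta_1^2}=\sin^2\gamma+\sinh^2\frac\ell2,\qquad
\frac{\sinh\ell\sin\psi}{\Delta_1^2}=\sin\gamma\cos\gamma.
$$

Put $T=\tanh\frac\ell2$. Since $|\psi|<\pi/2$, we have $\sin^2\frac\psi2\le\frac12(1+T^2)\cos^2\gamma$. Hence

$$
Q\ge(2+b)\cos^2\gamma-1+\cot\theta\sin\psi,\qquad b=\tfrac12(1-T^2)>0.
$$

The term $\cot\theta\sin\psi$ is negative only if $\varphi>\theta>\theta_c$. It is then at least $-\lambda\ell/\theta_c\ge-\lambda\ell/(2e)\ge-0.3\ell$. At such a point Lemma 2(b) gives $1-\beta\ge5d/6$, so $\sin s\le1.2\lambda$. The term $\cos^2s\,(1-r)/(2r)$ of (5) then exceeds $0.35\ell$ and absorbs the negative term.

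It remains to show that

$$
B_1=b\cos^2\gamma-2\sin^2\gamma+\nu\sinh\ell\,(\sinh\ell-m\sin\psi)/\Delta_1^2
$$

is nonnegative on the inner arc, and that $B_1+(1-r)/(2r)\ge0$ on the outer arc.

*Outer arc.* Here $m\sin\psi\le0$ and $b\ge4/9$. Thus

$$
B_1+\frac{1-r}{2r}\ge(b+D)\cos^2\gamma+(\nu-2+D)\sin^2\gamma,\qquad D=\frac{(1-r)(2-r)}{r(1+r)}\ge-\frac18.
$$

Both coefficients are positive, because $\nu-2+D=(2-r)/r$.

*Inner arc.* Here $3\le\nu\le6$, so $\nu^2\le9(\nu-2)$. There are three possibilities.

- If $m\sin\psi\le0$, then $B_1\ge b\cos^2\gamma+(\nu-2)\sin^2\gamma$.
- If $m<0$ and $\psi<0$, then by (6) the last term of $B_1$ is at least $0.87\nu\sin^2\gamma\ge2\sin^2\gamma$.
- If $m>0$ and $\psi>0$, then $r\ge\sqrt\beta$, $b\ge0.49$ and $m\le0.443$. So $\nu^2m^2\le4b(\nu-2)$, and $B_1\ge b\cos^2\gamma+(\nu-2)\sin^2\gamma-\nu m\sin\gamma\cos\gamma\ge0$.

This settles the case $\theta<\pi/2$.

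### 3.3 The case $\theta\ge\pi/2$

Now $x\le0$, and we keep the two terms of $k$ together. Put

$$
c=\cos\varphi,\qquad R=\tfrac12\Delta_1\Delta_2,\qquad N=\tfrac14(\Delta_1+\Delta_2)^2=A-xc+R,
$$

$$
C=\frac{Ac-x}{R},\qquad S=\frac{\sinh\ell\sin\varphi}{R},\qquad q=\frac RN.
$$

Then $C^2+S^2=1$, $0<q\le\frac12$ and $k=\sqrt N/(2R)$. Note that $c\ge0$ implies $C\ge0$. Using $R_x=-C$, $R_{xx}=S^2/R$ and $N_x=-c-C$, we find $k_{xx}=\Omega Q$, where now

$$
\Omega=\frac{\sqrt N}{2R^3}=\frac{2(\Delta_1+\Delta_2)}{(\Delta_1\Delta_2)^3},\qquad
Q=\Big(1-\frac q2\Big)(3C^2-1)-qCc-\frac{q^2}4(C+c)^2.
$$

For fixed $C$ and $c$, the function $Q$ is concave in $q$. Its end values are

$$
Q|_{q=0}=3C^2-1,\qquad 16\,Q|_{q=1/2}=35C^2-10Cc-c^2-12.\tag{7}
$$

Put $t_i=\Delta_i/(\Delta_1+\Delta_2)$, $\psi_1=\theta-\varphi$ and $\psi_2=2\pi-\theta-\varphi$. Differentiating the two expressions for $\Omega$ gives, identically in $m$,

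$$
X-mY=\tau\sum_{i=1,2}(3-t_i)\frac{\sinh\ell-m\sin\psi_i}{\Delta_i^2},\tag{8}
$$

$$
X-mY=\Big(3-\frac q2\Big)\big[(1+m\tau\cot\varphi)S^2-(m-\tau\cot\varphi)SC\big]-\frac{\tau(\sinh\ell+mx\sin\varphi)}{2N}.\tag{9}
$$

By (8), **$Y\ge0$ whenever $\varphi\le\theta$.** Indeed, in that case $\sin\psi_1\ge0$, $\sin\psi_1+\sin\psi_2=-2x\sin\varphi\ge0$ and $\Delta_1\le\Delta_2$.

From $RR_\ell=(N-R)\sinh\ell$ and $A\sin^2\varphi=N(1-q-qCc)$ we also obtain

$$
X=\frac{(3-7q/2)S^2}{1-q-qCc}\ \ge\ X_0:=\frac{(3-7q/2)S^2}{1-q+qj},\qquad j=\max(-Cc,0).
$$

The function $X_0$ is concave in $q$, with end values $3S^2$ and $5S^2/(2+2j)$. So each inequality below needs to be checked only at $q=0$ and $q=\frac12$.

**Lemma 3.** *(a) $Q\ge0$ if $c\ge1/\sqrt2$, and also if $c\ge1/2$ and $\tau\le3/5$. The inequality is strict for $c>1/\sqrt2$.*

*(b) If $|c|\le1/\sqrt2$, then*

$$
Q\ge-1+\tfrac{11}{28}q,\qquad Q+\tfrac45X\ge\min\{1.04,\ \tfrac54-\tfrac7{12}c^2\}.
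$$

*Proof.* (a) Since $x\le0$, we have $c/C\le(c^2+\tau^2(1-c^2))^{1/2}\le1$. If $c\ge1/\sqrt2$, the values (7) are at least $3c^2-1$ and $24c^2-12$. If $\frac12\le c\le1/\sqrt2$ and $\tau\le\frac35$, then $C^2\ge0.48$ and $c/C\le0.825$. The values (7) are then at least $0.44$ and $26C^2-12>0$.

(b) The first bound follows from (7) and $35C^2-10Cc-c^2\ge-12c^2/7\ge-6/7$.

For the second, $Q+\frac45X_0\ge1.4$ at $q=0$. Now let $q=\frac12$. If $j=0$, then

$$
16(Q+\tfrac45X_0)=20+3C^2-10Cc-c^2\ge20-\tfrac{28}3c^2.
$$

If $j>0$, put $y=|C|$ and use $1/(1+j)\ge0.96-0.64j$ and $j\le y/\sqrt2$. This gives

$$
\begin{aligned}
16(Q+\tfrac45X_0)&\ge18.22+4.28y^2-j(10.48-20.48y^2)\\
&\ge18.22+\min\{0,\ 14.48y^3+4.28y^2-7.42y\}.
\end{aligned}
$$

The tangent at $y=1/3$ shows that $14.48y^3+4.28y^2\ge7.68y-1.55$. So the right side is at least $16.67>16\cdot1.04$. ∎

If $e\le\frac12$, then $\varphi\le e+2\arcsin\lambda<\pi/3$ and $\tau\le\frac35$, so Lemma 3(a) applies everywhere. From now on let $e>\frac12$, so that $\theta_c>1.02$.

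**Outer arc.** Here $\tau\le\frac35$, so $Q\ge0$ where $c\ge\frac12$, and $Q>0$ near the apocentre. On the initial interval where $c\le\frac12$ we use (5) with $\kappa=1$. Since $m<0$ and $Y\ge0$,

$$
B/\cos^2s\ge(1+\tan^2s)(Q+1)+gX-2-d/(2r).
$$

Suppose $d\le\frac12$. Then $g\ge13/15$ and $|c|\le0.557$. By Lemma 3(b), the first two terms sum to at least $2.04\min\{1+d^2,\ 13/12\}$. This exceeds $2+d/(2r)$, because $0.04+2.04d^2>d/2$ and $2.21>2+\frac16$.

Suppose $d\ge\frac12$. Then $\tan^2s\ge0.39$ and $g\ge0.828$. Also $c\ge-0.04$, by the row $r=1.5$ of the table in the Appendix and the monotonicity of $\varphi$ in $e$ and $s$. Thus $j\le0.04$. The quantity $1.39(Q+1)+0.828X_0$ is at least $2.48$ at $q=0$. At $q=\frac12$ it is at least $2.31+1.05C^2-0.44|C|>2.26$. Both values exceed $2+d/(2r)$, which is less than $2.25$.

**Inner arc.** We use (5) with $\kappa=6/7$, up to the point of the falling part where $c=1/\sqrt2$. Beyond that point Lemma 3(a) applies.

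Since $\Delta_2/\Delta_1\le(1+r)/(1-r)$, we have $q\ge(1-r^2)/2$. Lemma 3(b) then gives $Q+\kappa\ge-\frac{11}{56}(r^2-\frac14)$. This bound is nonnegative for $r\le\frac12$. For $r>\frac12$ we have $\tan^2s\le d^2/(\frac14-d^2)$, and so

$$
\tan^2s\,(Q+\kappa)\ge-\frac{11}{56}\,d\cdot\frac{d(3/2-d)}{1/2+d}\ge-\frac{11}{112}\,d.
$$

In both cases,

$$
B/\cos^2s\ge Q-\kappa+0.32\,d/r+\kappa g(X-mY).\tag{10}
$$

*Falling part.* If $\varphi\le\theta$, then $g(X-mY)\ge X$. If $\varphi>\theta$, then $\sin\psi_2\ge0$, and (6) and (8) give

$$
g(X-mY)\ge(1+\lambda^2/2)(1-0.275\lambda)X\ge0.95X.
$$

So (10) is at least $Q+\frac45X-\frac67$, which is positive by Lemma 3(b).

*Rising part.* Here $\sin\varphi\ge0.733$ and $mx\le0$. The last term of (9), multiplied by $\kappa g$, is therefore at least

$$
-\kappa\,\frac dr\,\frac{qS}{2\sin\varphi}\ge-0.3\,\frac dr.
$$

It is absorbed by the third term of (10). We claim next that

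$$
g(1+m\tau\cot\varphi)\ge1,\qquad g(m-\tau\cot\varphi)\le\lambda.\tag{11}
$$

For $c\ge0$ this follows at once from Lemma 2(a). Let $c<0$. By (3) and Lemma 2(a), $|\cot\varphi|\le0.67+1.31\ell$ and $m\le0.7(1-1.86\ell)$. Hence $m|\cot\varphi|<\frac12$. Since $g\tau=d/r$ and $g-1\ge d/(2r)$, the first inequality follows.

The left side of the second inequality is at most $\lambda(1-\ell/\ell_0)+0.93(\exp\ell-1)$. This function is convex and equals $\lambda$ at $\ell=0$. It is at most $\lambda$ at $\ell_0$, because $0.93e\le\sqrt\beta(1+\sqrt\beta)$. This proves (11).

If $C<0$, then $c<0$ and the $SC$ term of (9) is nonnegative. Writing $C_+=\max(C,0)$, it thus remains to show that

$$
Z=Q-\tfrac67+\tfrac67(3-q/2)(S^2-\lambda SC_+)\ge0.
$$

The function $Z$ is concave in $q$. At $q=0$ we have $7Z=8C^2+5S^2-18\lambda SC_+\ge0$, since $(18\cdot0.7)^2<160$. At $q=\frac12$,

$$
Z\ge0.58C^2+0.75S^2-\tfrac{33}{14}\lambda SC_+-\tfrac58Cc-\tfrac1{16}c^2.\tag{12}
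$$

If $C\le0$, this is positive because $|c|\le0.69$. For $C>0$ we use the bound

$$
\lambda+0.4\cos\theta_c\le0.48\qquad(\tfrac12\le e\le e_1).\tag{13}
$$

To verify (13), note that the derivative of its left side with respect to $\theta_c$ is $(1+\beta)^{-2}-0.4\sin\theta_c$. This is negative for $\theta_c\le\pi/2$, since $(1+\beta)^2\sin\theta_c$ exceeds $2.7$ for $e\in[0.5,0.6]$ and $2.6$ for $e\in[0.6,0.74]$. It is increasing for $\theta_c\ge\pi/2$. So the maximum in (13) is at an endpoint, and both end values are below $0.478$.

Since $c\le\cos\theta_c$, we may replace $\lambda$ in (12) by $0.48-0.4c$. The result is concave in $c$, and $-0.69\le c\le0.53$. We check the two ends.

- At $c=0.53$, use $C\le C^2+S^2/2$. The result is at least $0.23C^2+0.56S^2-0.64SC$.
- At $c=-0.69$, use $C\ge C(C+S)/\sqrt2$. The result is at least $0.85C^2+0.72S^2-1.48SC$.

Both forms are positive definite. Hence $B\ge0$ on the rising part, and Proposition 1 is proved. ∎

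## 4 The reduction method

### 4.1 The averaged part

The Appendix proves that

$$
F_x(e,-1)<0\quad(0\le e\le0.8),\qquad F_x(e_1,-1)>0.\tag{14}
$$

The integral $G$ diverges at $\theta=\theta_c$. By Fatou's lemma and compactness, $F\to+\infty$ as $\theta\downarrow\theta_c$, uniformly in $e\in[0,e_1]$. Convexity then gives a constant $\delta_0>0$ such that

$$
F_x>0\qquad\text{for }\theta_c<\theta\le\theta_c+\delta_0.\tag{15}
$$

### 4.2 The perturbed part

We use Poincaré's variables in the rotating frame. They are $u=\sqrt a-1$, with $a$ the semi-major axis, the mean longitude $\vartheta$, and the complex eccentricity variable $z$, with $|z|^2/2=\sqrt a(1-\beta)$. They are analytic at circular orbits. For $\varepsilon=0$,

$$
\mathcal H=-\frac1{2(1+u)^2}-(1+u)+\frac{|z|^2}2.
$$

Solutions of frequency $\omega$ and energy $h$ are the critical points of

$$
\mathcal S(y,\omega)=\Big\langle u\vartheta'+\tfrac12\mathrm{Im}(\bar zz')-\frac{\mathcal H(y)-\mathcal H(L_4)-h}{\omega}\Big\rangle
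$$

on $2\pi$-periodic $H^1$ loops $y=(u,\vartheta,z)$.

Write $y=(0,\theta,\zeta e^{it})+\tilde y$, where $\tilde\vartheta$ has mean zero and $\tilde z$ has no $e^{it}$ mode. For $\varepsilon=0$ and $\omega=1$, the equations in $\tilde y$ are solved by $\tilde y=0$. Their linearization is

$$
(u,\tilde\vartheta,\tilde z)\mapsto(\tilde\vartheta'+3u,\ -u',\ -i\tilde z'-\tilde z).
$$

This is an isomorphism onto the corresponding subspace of $L^2$, and it does not depend on $(\theta,\zeta)$.

Fix $\delta\in(0,\delta_0]$. The implicit function theorem gives a locally unique analytic solution $\tilde y(\theta,\zeta,\omega,\varepsilon)$. It is defined near the compact set $0\le e\le e_1$, $\theta_c+\delta/2\le\theta\le2\pi-\theta_c-\delta/2$.

By invariance under time shifts, the reduced functional is an analytic function of $\Gamma=|\zeta|^2/2$, also near $\Gamma=0$. For $\varepsilon=0$ it equals $\Gamma-(\Gamma-h)/\omega$, which has a nondegenerate critical point at $(\Gamma,\omega)=(h,1)$. We may therefore eliminate $\Gamma$ and $\omega$ as well. This leaves an analytic function $\Phi(\theta,h,\varepsilon)$, defined for $h$ in a neighbourhood of $[0,h_1]$.

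Critical points of $\Phi$ with $\Gamma>0$ correspond one-to-one to the nearby periodic orbits. If $\Gamma=0$, the loop is invariant under time shifts, so it is an equilibrium.

For $\mu=0$ the problem is rotation invariant for all $\sigma_1,\sigma_2$, so $\Phi$ is independent of $\theta$. At $\varepsilon=0$, differentiating (1) gives $\partial_\mu\Phi=F+\text{const}$. Consequently

$$
\Psi:=\frac{\Phi-\Phi|_{\mu=0}}{\mu}=F(e(h),\cos\theta)+\text{const}+O(|\varepsilon|),\qquad e(h)=\sqrt{2h-h^2}.\tag{16}
$$

This holds with all derivatives, whatever the ratios $\sigma_i/\mu$. Reflection makes $\Psi$ even about $\theta=\pi$. Hence $\Psi$ is analytic in $x$ up to $x=-1$. For small $\varepsilon$ it inherits Proposition 1, (14) and (15) on the compact set.

## 5 The periodic orbits: theorem, discussion and conclusions

Call a periodic orbit of energy $h$ *$(\delta,\eta)$-admissible* if two conditions hold. First, its period is within $\eta$ of $2\pi$. Second, after the period is rescaled to $2\pi$, it stays within $\eta$ in phase space of a generating orbit with $e=e(h)$ and $\theta_c+\delta\le\theta\le2\pi-\theta_c-\delta$.

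**Theorem.** *For every $\delta\in(0,\delta_0]$ there are $\eta,\varepsilon_0>0$ such that the following holds whenever $0<\mu\le\varepsilon_0$ and $0\le\sigma_1,\sigma_2\le\varepsilon_0$.*

1. *On each level $0<h\le98/149$ there is exactly one symmetric admissible orbit. There is at most one mirror pair of non-symmetric admissible orbits.*
2. *There is $h_*\in(2/5,\,98/149)$ such that the pair exists for all $0<h<h_*$ and depends analytically on $h$. As $h\to0$, its members shrink to $L_4$ and $L_5$. As $h\to h_*$, both tend to the symmetric orbit, which belongs to the Lyapunov family of $L_3$.*
3. *For every $h\in(0,h_*)$, the non-symmetric orbits are elliptic, with nontrivial multipliers $e^{\pm i\alpha}$, $0<\alpha<\pi/2$. The symmetric orbit is hyperbolic.*
4. *For all $h$ outside a discrete subset of $(0,h_*)$, the non-symmetric orbits are orbitally stable in the sense of Lyapunov.*

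*Proof.* **Parts 1 and 2.** Admissible solutions lie in the domain of the reduction, since the equations of motion turn uniform closeness into $H^1$ closeness.

We have $\Psi_\theta=-\sin\theta\,\Psi_x$ and $\Psi_{xx}>0$. So the critical points are $\theta=\pi$ and at most one pair $\theta,\,2\pi-\theta$. By (15), the pair exists exactly when $\Psi_x(h,-1)<0$. Reflection replaces $\theta$ by $2\pi-\theta$, so only $\theta=\pi$ gives a symmetric orbit.

Let $h_*$ be the first positive zero of $\Psi_x(h,-1)$. Since $e(2/5)=0.8$, (14) gives $2/5<h_*<h_1$. On $[0,h_*)$ the zero $x(h)$ of $\Psi_x$ is simple, hence analytic. By strict convexity it tends to $-1$ as $h\to h_*$.

We must check that $\Gamma>0$. This is clear for $h\ge2/5$, because $\Gamma=h+O(|\varepsilon|)$. Along either branch $\Gamma$ cannot vanish for $h>0$, because no equilibrium has positive energy. So $\Gamma>0$ throughout.

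At $h=0$, the equilibria $L_4$ and $L_5$ give critical points with $\Gamma=0$. By uniqueness they are the limits of the pair. Similarly, $L_3$ gives $\theta=\pi$ and $\Gamma=0$ at its own slightly negative energy. As $\partial_h\Gamma$ is close to 1, the symmetric branch is the Lyapunov family of $L_3$.

**Part 3.** Let $\mathcal T(h)$ be the trace of the linearized return map on the energy level. It is uniformly close to 2, because the monodromy is unipotent for $\varepsilon=0$.

The equality $\mathcal T=2$ holds exactly when the Hessian of $\mathcal S$ has a null direction besides the time shift. Eliminating nondegenerate variables preserves the kernel, so this is equivalent to $\Phi_{\theta\theta}=0$. Along the non-symmetric branch,

$$
\Phi_{\theta\theta}=\mu\sin^2\theta\,\Psi_{xx}>0.
$$

Hence $\mathcal T-2$ has constant sign on $(0,h_*)$.

The eigenvalues $\xi$ at $L_4$ satisfy $\xi^4+(4n^2-\operatorname{tr}W'')\xi^2+\det W''=0$. The middle coefficient is close to 1, and the last is small and positive. So the eigenvalues are $\pm i\omega_s$ and $\pm i\omega_l$, with $0<\omega_l\ll\omega_s$. As $h\to0$, we get $\mathcal T\to2\cos(2\pi\omega_l/\omega_s)<2$. This proves ellipticity on the whole branch.

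On the symmetric branch, $\Phi_{\theta\theta}=\mu\Psi_x(h,-1)<0$ for $h<h_*$. The real eigenvalues of the saddle $L_3$ then give $\mathcal T>2$ by the same argument.

**Part 4.** We use Moser's theorem [12]. It concerns an elliptic fixed point of an analytic area-preserving map, with no resonance of order at most 4 and a nonzero first Birkhoff coefficient. Such a point is surrounded by arbitrarily small invariant curves, which persist under small perturbations. Applied on the given energy level and on neighbouring ones, this gives orbital stability.

By part 3 there are no such resonances, so the Birkhoff coefficient is analytic on $(0,h_*)$. It suffices to show that it is nonzero at one energy.

At $e=0$ the minimum of $F$ is at $\theta=\pi/3$. The $\theta$-derivatives there are $F''=9/4$, $F'''=-27\sqrt3/8$ and $F''''=297/16$. Thus

$$
3F''F''''-5F'''^2=-729/16\ne0.
$$

Fix a small $h_0>0$ for which this expression is still nonzero at the minimum.

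On the level $h_0$, take the section where the mean anomaly vanishes. Use the canonical coordinates $(\vartheta,L)$, with $L$ the angular momentum. For $\mu=0$, the return map fixes $L$ and shifts $\vartheta$ by a function of $L$. This function vanishes at some $L_\sigma$, with slope $-6\pi+O(|\varepsilon|)$. Put $L=L_\sigma+\sqrt\mu\,v$. The return map becomes

$$
(\vartheta,v)\mapsto(\vartheta,v)+2\pi\sqrt\mu\,\big[(-3v,\ F_\theta)+O(\sqrt\mu+\sigma_1+\sigma_2)\big],
$$

and it is analytic in $(\sqrt\mu,\sigma_1,\sigma_2)$.

Take the logarithm of its 3-jet at the fixed point, in the Lie group of area-preserving 3-jets. The jet is then the time-$2\pi\sqrt\mu$ map of a quartic Hamiltonian. As $\varepsilon\to0$, this Hamiltonian tends to the 4-jet of $-\frac32v^2-F$. The first Birkhoff coefficient of the limit is a nonzero multiple of $3F''F''''-5F'''^2$. The coefficient is therefore nonzero at $h_0$ for small $\varepsilon$, and its zeros in $(0,h_*)$ are isolated. ∎

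For small $\mu,\sigma_1,\sigma_2$, the conclusions can be compared with the observations of [1] as follows.

1. The family exists at every energy $0<h\le0.4$, which is the range explored in [1], and continues beyond it. It has no fold and no branching into orbits of nearby period before $h_*$.
2. Every orbit before $h_*$ is non-symmetric. This also holds for $\sigma_1=\sigma_2=0$, so the asymmetry is not caused by oblateness.
3. Every such orbit is linearly stable, and apart from isolated energies it is nonlinearly stable.
4. The bounds on $h_*$ agree with the numerical value $e\approx0.917$, or $h\approx0.60$, of [6].

The constant $\varepsilon_0$ is not explicit, so the theorem does not certify the particular value $\mu=0.001$. Stability refers to planar perturbations. We have not excluded that a non-symmetric pair reappears at some energies between $h_*$ and $h_1$.

## Appendix

We prove (14). Put $\psi=\pi-\varphi$ and $y=\cos\psi$. Since $G_x(e,-1)$ equals $G_{\theta\theta}$ at $\theta=\pi$,

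$$
\pi G_x(e,-1)=\int_0^\pi r^{1/2}P\,dE,\qquad P(A,y)=\frac{3-2Ay-y^2}{(2A-2y)^{5/2}}.
$$

The derivatives of $P$ are

$$
P_A=-\frac{15-6Ay-9y^2}{(2A-2y)^{7/2}},\qquad P_y=\frac{15-4A^2-10Ay-y^2}{(2A-2y)^{7/2}}.
$$

The series of $J_1$ shows that $K$ is decreasing, with $K(0.8)>0.661$ and $K(e_1)<0.498$.

**The range $e\le0.8$.** Evaluating (2) at $e=0.8$ shows that $y\le0.22$ everywhere, and that $y\le0$ outside $0.785\le E\le1.86$. By monotonicity, the same holds for smaller $e$. As $A\le2.6$, we have $P_A<0$. Hence

$$
P\le P(1,y)=2^{-5/2}(3+y)(1-y)^{-3/2}.
$$

This is at most $0.827$ everywhere, and at most $0.531$ where $y\le0$. Since $\int_0^\pi r\,dE=\pi$, the Cauchy–Schwarz inequality gives

$$
G_x(e,-1)\le(0.343\cdot0.827^2+0.657\cdot0.531^2)^{1/2}<0.65<K(e).
$$

**The value $e=e_1$.** At the nodes below, $s=\arcsin(d/e)$ and

$$
\psi=\frac\pi2\pm s-e\cos s+\arcsin\frac{\beta\cos s}{r},
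$$

with the plus sign on the outer arc. Both arcs start at $r=1$, $s=0$, $\psi=0.9805$.

On the outer arc, $A\le1.23$ and $y\le0.557$. On the inner arc with $r\ge0.55$, we have $A\le1.185$ and $y\le0.681$. In both regions $P_A<0<P_y$. So between consecutive nodes, $P$ is at least its value $P_-$ at the largest $A$ and the largest $\psi$, each of which is attained at a node.

The function $r^{1/2}$ is concave in $s$ for $r>\beta$. The integral from the previous node $(r',s')$ to the node $(r,s)$ is therefore at least

$$
I=\tfrac12(s-s')(\sqrt r+\sqrt{r'})P_-.
$$

The last two columns are lower bounds.

| Arc | $r$ | $s$ | $\psi$ | $P_-$ | $I$ |
|---|---|---|---|---|---|
| outer | 1.05 | 0.0532 | 1.0173 | 1.894 | 0.102 |
| | 1.10 | 0.1066 | 1.0577 | 1.657 | 0.091 |
| | 1.15 | 0.1603 | 1.1018 | 1.432 | 0.081 |
| | 1.20 | 0.2145 | 1.1497 | 1.228 | 0.072 |
| | 1.30 | 0.3250 | 1.2575 | 0.891 | 0.109 |
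| | 1.40 | 0.4398 | 1.3834 | 0.642 | 0.085 |
| | 1.50 | 0.5611 | 1.5308 | 0.462 | 0.067 |
| | 1.60 | 0.6926 | 1.7057 | 0.333 | 0.054 |
| | 1.70 | 0.8405 | 1.9193 | 0.240 | 0.045 |
| | 1.80 | 1.0187 | 2.1966 | 0.172 | 0.040 |
| | $1+e_1$ | $\pi/2$ | $\pi$ | 0.106 | 0.079 |
| inner | 0.90 | 0.1066 | 0.9177 | 2.055 | 0.213 |
| | 0.80 | 0.2145 | 0.8695 | 2.175 | 0.216 |
| | 0.70 | 0.3250 | 0.8372 | 1.881 | 0.179 |
| | 0.65 | 0.3817 | 0.8277 | 1.633 | 0.076 |
| | 0.60 | 0.4398 | 0.8232 | 1.264 | 0.057 |
| | 0.55 | 0.4994 | 0.8245 | 0.907 | 0.041 |

The last column sums to $1.607$. On the rest of the inner arc we write

$$
r^{1/2}P=\frac{r^2\,[3r-(1+r^2)y-ry^2]}{(1+r^2-2ry)^{5/2}},\qquad y\le0.681.
$$

The bracket is nonnegative for $0.3\le r\le0.55$. For $r\le0.3$ it is at least $2.3r-0.69$, and the denominator is at least $0.38$. So $r^{1/2}P\ge-0.025$ there, on an interval of length less than $0.74$. Hence

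$$
\pi G_x(e_1,-1)\ge1.607-0.02>1.565>\pi K(e_1).
$$

This completes the proof of (14). ∎

## References

1. A. Mittal, M. S. Suraj, R. Aggarwal, The analysis of periodic orbits generated by Lagrangian solutions of the restricted three-body problem with non-spherical primaries, arXiv:2005.11039 (2020).
2. E. F. Goodrich, Numerical determination of short period Trojan orbits in the restricted three body problem, NASA report X-643-65-420 (1965).
3. A. Deprit, J. Henrard, J. Palmore, J. F. Price, The Trojan manifold in the system Earth–Moon, *Mon. Not. R. Astron. Soc.* 137 (1967).
4. S. R. Karimov, A. G. Sokolsky, Periodic motions generated by Lagrangian solutions of the circular restricted three-body problem, *Celest. Mech. Dyn. Astron.* 46 (1989).
5. D. Nesvorný, F. Thomas, S. Ferraz-Mello, A. Morbidelli, A perturbative treatment of the co-orbital motion, *Celest. Mech. Dyn. Astron.* 82 (2002).
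6. A. Pousse, P. Robutel, A. Vienne, On the co-orbital motion in the planar restricted three-body problem: the quasi-satellite motion revisited, arXiv:1603.06543.
7. A. Pousse, E. M. Alessi, Revisiting the averaged problem in the case of mean-motion resonances of the restricted three-body problem, arXiv:2106.14810.
8. C. García-Azpeitia, J. Ize, Global bifurcation of planar and spatial periodic solutions in the restricted n-body problem, arXiv:1303.6327.
9. A. Gołębiewska, E. Pérez-Chavela, S. Rybicki, A. J. Ureña, Bifurcation of closed orbits from equilibria of Newtonian systems with Coriolis forces, arXiv:2108.13312.
10. A. Prieur, P. Robutel, Marchal's family of periodic orbits. I: Stability of inclined co-orbital planetary systems, arXiv:2604.00623.
11. J. Moser, Periodic orbits near an equilibrium and a theorem by Alan Weinstein, *Comm. Pure Appl. Math.* 29 (1976); A. Weinstein, Bifurcations and Hamilton's principle, *Math. Z.* 159 (1978).
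12. C. L. Siegel, J. K. Moser, *Lectures on Celestial Mechanics*, Springer (1971), §§32–34.
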